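\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{intthm}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{disc}[lem]{Remark}
\newtheorem{fact}[lem]{Fact}
\newtheorem{para}[lem]{}

\newcommand{\bbt}{\mathbb{T}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbs}{\mathbb{S}}
\newcommand{\mct}{\mathcal{T}}
\newcommand{\mcf}{\mathcal{F}}
\newcommand{\mcu}{\mathcal{U}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\pd}[1]{#1^{\wedge}}
\newcommand{\res}{\mathord{\upharpoonright}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\numberwithin{equation}{lem}

\begin{document}

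\title{Reflexivity of Lindel\"of $P$-groups and of box products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an abelian $P$-group, that is, a topological group whose
$G_\delta$-sets are open. We study the Pontryagin reflexivity of $G$ and solve
three problems of Galindo, Recoder-N\'u\~nez, and Tkachenko. For instance, we
prove that a Lindel\"of $P$-group is reflexive if and only if it is not the
union of an increasing $\omega_1$-chain of proper closed subgroups, and that the
existence of a non-discrete reflexive Lindel\"of $P$-group is independent of
ZFC\,+\,CH. No large cardinals are needed. We also construct, in ZFC, a
reflexive $P$-group whose countable box power is not reflexive.
\end{abstract}

\maketitle

\section*{Introduction}

In this paper all groups are abelian, and all group topologies are Hausdorff.

Locally compact groups are reflexive\footnote{Section~\ref{sec1} recalls the
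terminology. Lemma~\ref{lem:crit} there says what reflexivity amounts to for a
$P$-group.} by the Pontryagin--van Kampen theorem. For $P$-groups, which have no
infinite compact subsets, the situation is much less well understood.
Leptin~\cite{leptin} found a non-reflexive $P$-group in 1955. The first
non-discrete reflexive ones are due to Galindo, Recoder-N\'u\~nez, and
Tkachenko~\cite{grt1}: if $\Pi$ is a product of discrete groups, then its
$P$-modification $P\Pi$ is reflexive. In~\cite{grt2} they extend this to products
of feathered groups.

The non-discrete examples in~\cite{grt1} contain uncountable closed discrete
subgroups, so none of them is Lindel\"of. This leads
to~\cite[Section~8, Problem~3]{grt1}, which asks whether a non-discrete
Lindel\"of $P$-group can be reflexive. Our main result, proved
in~\ref{pf:1c}, \ref{pf:1a}, and~\ref{pf:1b}, shows that the usual axioms of set
theory do not decide this, even with the Continuum Hypothesis (CH).

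\begin{intthm}\label{thm1}
\
\begin{enumerate}[\rm(a)]
\item\label{thm1c}
If $G$ is a non-discrete reflexive Lindel\"of $P$-group, then $|G|\geq\aleph_2$
and there is a Kurepa tree.
\item\label{thm1a}
Assume CH. In some cardinal-preserving forcing extension, CH holds and there is a
non-discrete reflexive Lindel\"of $P$-group of exponent $2$, weight $\aleph_1$,
and cardinality $\aleph_2$.
\item\label{thm1b}
Assume CH. In some cardinal-preserving forcing extension, CH holds and every
reflexive Lindel\"of $P$-group is discrete.
\end{enumerate}
In particular, if ZFC is consistent, then the existence of a non-discrete
reflexive Lindel\"of $P$-group is independent of ZFC\,$+$\,CH.
\end{intthm}

The link between Lindel\"of $P$-spaces and Kurepa trees goes back to Juh\'asz and
Weiss~\cite{jw}. In view of part~\eqref{thm1c}, the conclusion about groups in
part~\eqref{thm1b} also holds in Silver's model~\cite{silver} with no Kurepa
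trees. However, such a model requires an inaccessible cardinal, and ours does
not.

Reflexivity is a condition on all compact subsets of the dual group, and these
are hard to control in a forcing extension. The next result, which is proved
in~\ref{pf:2}, trades them for chains of subgroups of the group itself. It is the
main tool for each part of Theorem~\ref{thm1}.

\begin{intthm}\label{thm2}
For a Lindel\"of $P$-group $G$, the following conditions are equivalent:
\begin{enumerate}[\rm(i)]
\item\label{thm2i} $G$ is reflexive;
\item\label{thm2ii} every compact subset of $\pd G$ is metrizable; and
\item\label{thm2iii} $G$ is not the union of an increasing chain
$(H_\alpha)_{\alpha<\omega_1}$ of proper closed subgroups.
\end{enumerate}
\end{intthm}

Two further problems from the same list concern the scope of the product theorems
mentioned above. Problem~1 asks whether $P\Pi$ is reflexive whenever $\Pi$ is a
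product of reflexive $P$-groups, and Problem~2 asks whether $PG$ is reflexive
whenever $G$ is. The obstruction behind Theorem~\ref{thm2} gives negative answers
to both, in ZFC; see~\ref{pf:3}.

\begin{intthm}\label{thm3}
There is a reflexive $P$-group $G$ of exponent $2$ such that the product
$\Pi=G^{\omega}$ is reflexive and $P\Pi$ is not.
\end{intthm}

Here is the plan of the paper. Background material is collected in
Section~\ref{sec1}, and Theorem~\ref{thm2} is the subject of Section~\ref{sec2}.
Sections~\ref{sec3}--\ref{sec5} treat the three parts of Theorem~\ref{thm1} in
order. Section~\ref{sec6}, which relies only on Section~\ref{sec1}, gives the
example for Theorem~\ref{thm3}.

Finally, a word on notation. Open subgroups are called $U$, $V$, or $W$, and
countable discrete groups are called $A$. Characters are $\chi$ and $\psi$, while
compact sets of characters are $K$ and $L$. For forcing conditions, $q\leq p$
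means that $q$ is stronger than $p$.

\section{Foundations}\label{sec1}

In this section we fix terminology and record the facts about duality and forcing
that are used below.

\begin{defn}
Set $\bbt=\mathbb R/\bbz$, let $|t|$ be the distance from $t\in\bbt$ to $0$, and
set $\bbt_+=\{t\in\bbt\mid |t|\leq 1/4\}$. Note that $\bbt_+$ contains no non-zero
subgroup. We identify $\bbz/2$ with the subgroup of $\bbt$ of order $2$.

The \emph{dual} $\pd G$ of a topological group $G$ is the group of continuous
homomorphisms $G\to\bbt$ with the compact-open topology. The sets
\[
C^{\rhd}=\{\chi\in\pd G\mid\chi(C)\subseteq\bbt_+\}
\]
with $C\subseteq G$ compact form a neighborhood base at $0$. The group $G$ is
\emph{reflexive} if the evaluation map $\delta_G\colon G\to G^{\wedge\wedge}$ is
an isomorphism of topological groups. For subsets $D\subseteq G$ and
$K\subseteq\pd G$, we have closed subgroups
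\[
D^\perp=\{\chi\in\pd G\mid\chi(D)\subseteq\{0\}\}
\qquad\text{and}\qquad
K^\perp=\textstyle\bigcap_{\chi\in K}\Ker(\chi)\subseteq G.
\]
\end{defn}

\begin{defn}
Let $\kappa$ be a regular uncountable cardinal. A topological group is a
\emph{$P_\kappa$-group} if every intersection of fewer than $\kappa$ open sets is
open. This holds, e.g., when some decreasing chain $(U_\alpha)_{\alpha<\kappa}$ of
subgroups is a neighborhood base at $0$. A \emph{$P$-group} is a
$P_{\omega_1}$-group. The \emph{$P$-modification} $PG$ of a topological group $G$
is the same group with the topology generated by the $G_\delta$-sets of $G$.
\end{defn}

\begin{fact}\label{fact:P}
Let $G$ be a $P$-group. The following properties are standard; see,
e.g.,~\cite{grt1}.
\begin{enumerate}[\rm(a)]
\item\label{Pa}
The open subgroups form a neighborhood base at $0$. Indeed, if $O_0,O_1,\ldots$
are symmetric open neighborhoods of $0$ with $O_{n+1}+O_{n+1}\subseteq O_n$, then
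$\bigcap_nO_n$ is an open subgroup.
\item\label{Pb}
Countable subsets of $G$ are closed and discrete, so compact subsets of $G$ are
finite. Thus, $\pd G$ is a subspace of the compact group
$\Hom(G,\bbt)\subseteq\bbt^G$ of all homomorphisms $G\to\bbt$, with the topology
of pointwise convergence.
\item\label{Pc}
A homomorphism $G\to\bbt$ is continuous if and only if its kernel is open, since
$\{0\}$ is a $G_\delta$-set in $\bbt$. Hence, if $U$ is an open subgroup, then
$U^\perp\cong\Hom(G/U,\bbt)$ is compact.
\item\label{Pd}
If $K\subseteq\pd G$ has a countable dense subset $K_0$ (e.g., if $K$ is compact
and metrizable), then $K^\perp=K_0^\perp$ is open.
\item\label{Pe}
If $H$ is a closed subgroup and $g\notin H$, then $\chi(g)\neq0$ for some
$\chi\in H^\perp$. Indeed, one has $g\notin H+U$ for some open subgroup $U$, and
the homomorphisms $G/(H+U)\to\bbt$ separate points.
\end{enumerate}
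\end{fact}

The next criterion is the one used in~\cite{grt1}. We include its short proof.

\begin{lem}\label{lem:crit}
A $P$-group $G$ is reflexive if and only if $K^\perp$ is open for every compact
set $K\subseteq\pd G$.
\end{lem}

\begin{proof}
The map $\delta_G$ is injective by Fact~\ref{fact:P}\eqref{Pe}. Comfort and
Ross~\cite{cr} show that if a group carries the weak topology induced by a
point-separating group $X$ of homomorphisms to $\bbt$, then its continuous
characters are exactly the members of $X$. By Fact~\ref{fact:P}\eqref{Pb}, this
applies to $\pd G$ with $X=\delta_G(G)$, so $\delta_G$ is surjective.

For each open subgroup $U$, parts~\eqref{Pc} and~\eqref{Pe} of Fact~\ref{fact:P}
show that $\delta_G(U)=(U^\perp)^\rhd$ is a neighborhood of $0$. Thus, $\delta_G$
is open. Finally, $\delta_G$ is continuous if and only if, for every compact
$K\subseteq\pd G$, the set $\delta_G^{-1}(K^\rhd)$ contains an open subgroup. The
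largest subgroup contained in this set is $K^\perp$.
\end{proof}

All the failures of reflexivity in this paper come from the following lemma.

\begin{lem}\label{lem:null}
Let $G$ be a $P_\kappa$-group, and let $(\chi_\alpha)_{\alpha<\kappa}$ be a
sequence in $\pd G$. Assume that for each $g\in G$ one has $\chi_\alpha(g)=0$ for
all sufficiently large $\alpha$. If $\bigcap_{\alpha<\kappa}\Ker(\chi_\alpha)$ is
not open, then $G$ is not reflexive.
\end{lem}

\begin{proof}
Let $K$ be the closure of $\{\chi_\alpha\mid\alpha<\kappa\}$ in $\Hom(G,\bbt)$,
and let $0\neq\psi\in K$. Choose $g\in G$ with $\psi(g)\neq0$, and choose
$\beta<\kappa$ such that $\chi_\alpha(g)=0$ for all $\alpha\geq\beta$. Then $\psi$
is not in the closure of $\{\chi_\alpha\mid\alpha\geq\beta\}$, so it is in the
closure of $\{\chi_\alpha\mid\alpha<\beta\}$. Hence, $\psi$ vanishes on the open
subgroup $\bigcap_{\alpha<\beta}\Ker(\chi_\alpha)$ and is continuous. This shows
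that $K$ is a compact subset of $\pd G$. The subgroup $K^\perp$ is not open by
assumption, so Lemma~\ref{lem:crit} applies.
\end{proof}

\begin{defn}
An \emph{$\omega_1$-tree} is a tree of height $\omega_1$ with countable levels. It
is a \emph{Kurepa tree} if it has at least $\aleph_2$ cofinal branches. A poset is
\emph{countably closed} if every decreasing $\omega$-sequence in it has a lower
bound.
\end{defn}

\begin{fact}\label{fact:forcing}
See~\cite[Chapters II, VII, and VIII]{kunen} for
parts~\eqref{Fa}--\eqref{Fc}, and~\cite{baumgartner} for part~\eqref{Fd}.
\begin{enumerate}[\rm(a)]
\item\label{Fa}
Assume CH. Given countable sets $S_\xi$ for $\xi<\omega_2$, there are a set
$I\subseteq\omega_2$ of size $\aleph_2$ and a set $R$ such that
$S_\xi\cap S_\eta=R$ for all distinct $\xi,\eta\in I$.
\item\label{Fb}
A countably closed poset adds no new countable sequences of ground model
elements, so it preserves $\omega_1$ and CH. If it also satisfies the
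$\aleph_2$-chain condition, then it preserves all cardinals.
\item\label{Fc}
(Silver~\cite{silver}) A countably closed poset adds no new cofinal branches to an
$\omega_1$-tree of the ground model.
\item\label{Fd}
A countable support iteration of countably closed posets is countably closed.
Moreover, the final model is an extension of each intermediate model by a
countably closed poset.
\end{enumerate}
\end{fact}

\section{Lindel\"of $P$-Groups}\label{sec2}

The goal of this section is Theorem~\ref{thm2}. The Lindel\"of property enters
through the next lemma.

\begin{lem}\label{lem:lind}
Let $G$ be a Lindel\"of topological group.
\begin{enumerate}[\rm(a)]
\item\label{La}
Every open subgroup of $G$ has countable index.
\item\label{Lb}
Let $(V_\alpha)_{\alpha<\omega_1}$ be a strictly decreasing chain of open
subgroups with intersection $N$. Then every open subgroup containing $N$ contains
some $V_\alpha$. In particular, $N$ is not open.
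\item\label{Lc}
If $G$ is the union of an increasing chain $(H_\alpha)_{\alpha<\omega_1}$ of
proper subgroups, then no $H_\alpha$ is open.
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{La} The cosets of an open subgroup form a disjoint open cover.

\eqref{Lb} Let $U\supseteq N$ be open. The open cover consisting of $U$ and the
sets $G\smallsetminus V_\alpha$ has a countable subcover, so $V_\alpha\subseteq U$
for some $\alpha$. If $N$ were open, this would give
$V_\alpha\subseteq N\subseteq V_{\alpha+1}$.

\eqref{Lc} If $H_\alpha$ is open, then it has a countable set of coset
representatives. This set lies in $H_\beta$ for some $\beta\geq\alpha$, and then
$H_\beta=G$.
\end{proof}

The use of differences in the last step of the next proof is a form of
\v{S}ne\u{\i}der's theorem that a compact Hausdorff space with a
$G_\delta$-diagonal is metrizable.

\begin{para}[Proof of Theorem~\ref{thm2}]\label{pf:2}
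\eqref{thm2i}$\iff$\eqref{thm2ii}
Let $K\subseteq\pd G$ be compact. If $U=K^\perp$ is open, then $K$ lies in
$U^\perp\cong\Hom(G/U,\bbt)$, which is metrizable since $G/U$ is countable.
Conversely, if $K$ is metrizable, then $K^\perp$ is open by
Fact~\ref{fact:P}\eqref{Pd}. Now apply Lemma~\ref{lem:crit}.

\eqref{thm2i}$\implies$\eqref{thm2iii}
Suppose that $G$ is the union of an increasing chain
$(H_\alpha)_{\alpha<\omega_1}$ of proper closed subgroups. We choose characters
$\chi_\alpha\in H_\alpha^\perp$ recursively. At stage $\alpha$, the subgroup
$V_\alpha=\bigcap_{\beta<\alpha}\Ker(\chi_\beta)$ is open, so
$V_\alpha\not\subseteq H_\alpha$ by Lemma~\ref{lem:lind}\eqref{Lc}.
Fact~\ref{fact:P}\eqref{Pe} provides $\chi_\alpha\in H_\alpha^\perp$ with
$\chi_\alpha(V_\alpha)\neq0$. The chain $(V_\alpha)$ is strictly decreasing, so
$\bigcap_{\alpha<\omega_1}\Ker(\chi_\alpha)$ is not open by
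Lemma~\ref{lem:lind}\eqref{Lb}. Each $g\in G$ lies in $H_\alpha$ for all large
$\alpha$, and then $\chi_\alpha(g)=0$. Thus, $G$ is not reflexive by
Lemma~\ref{lem:null}.

\eqref{thm2iii}$\implies$\eqref{thm2i}
Suppose that $G$ is not reflexive, and fix a compact set $K\subseteq\pd G$ such
that $K^\perp$ is not open. Choose $\chi_\alpha\in K$ for $\alpha<\omega_1$
recursively so that $\chi_\alpha$ does not vanish on the open subgroup
$V_\alpha=\bigcap_{\beta<\alpha}\Ker(\chi_\beta)$. By
Lemma~\ref{lem:lind}\eqref{Lb}, the subgroup $N=\bigcap_\alpha V_\alpha$ is not
open. The compact set $K'=K\cap N^\perp$ contains every $\chi_\alpha$, so
$(K')^\perp=N$. Hence, $K'$ is not metrizable by Fact~\ref{fact:P}\eqref{Pd}.

Using Lemma~\ref{lem:lind}\eqref{La}, choose an increasing chain of countable sets
$D_\alpha\subseteq G$ with $D_\alpha+V_\alpha=G$. Set
\[
L=\{\chi-\chi'\mid\chi,\chi'\in K'\},\qquad
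L_\alpha=L\cap D_\alpha^\perp,\qquad
H_\alpha=L_\alpha^\perp.
\]
The sets $L_\alpha$ are compact and decreasing, so the $H_\alpha$ form an
increasing chain of closed subgroups. We claim that
\begin{equation}\label{eq:zero}
\textstyle\bigcap_{\alpha<\omega_1}L_\alpha=\{0\}.
\end{equation}
Indeed, let $\psi$ be in the intersection. Its kernel is open and contains $N$, so
it contains some $V_\alpha$ by Lemma~\ref{lem:lind}\eqref{Lb}. It also contains
$D_\alpha$, so $\psi=0$.

Let $g\in G$. For each $n\geq1$, the set $\{\psi\in L\mid|\psi(g)|\geq1/n\}$ is
compact and does not contain $0$. By~\eqref{eq:zero}, it is disjoint from
$L_{\alpha_n}$ for some $\alpha_n<\omega_1$. Thus, we have $g\in H_\alpha$ for
$\alpha=\sup_n\alpha_n$. This shows that $G=\bigcup_\alpha H_\alpha$.

It remains to see that each $H_\alpha$ is proper. If $H_\alpha=G$, then
$L_\alpha=\{0\}$, which means that the restriction map $K'\to\bbt^{D_\alpha}$ is
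injective. Since $K'$ is compact and $D_\alpha$ is countable, this makes $K'$
metrizable, a contradiction.
\qed
\end{para}

\section{Towers of Countable Groups}\label{sec3}

Here we pass from topological groups of arbitrary size to objects of size
$\aleph_1$, and we deduce Theorem~\ref{thm1}\eqref{thm1c}.

\begin{defn}\label{defn:tower}
A \emph{tower} is an inverse system
$\mct=(\pi_{\alpha\beta}\colon A_\beta\to A_\alpha)_{\alpha\leq\beta<\omega_1}$ of
countable groups and surjective homomorphisms such that for each $\alpha$ some
$\pi_{\alpha\beta}$ is not injective. The elements of $\varprojlim\mct$ are its
\emph{threads}. A subgroup $B\subseteq\varprojlim\mct$ is \emph{thin} if the
projection $B\to A_\gamma$ fails to be surjective for some $\gamma$, and hence for
all larger $\gamma$. The tower $\mct$ is \emph{exhaustible} if $\varprojlim\mct$
is the union of an increasing chain $(B_\alpha)_{\alpha<\omega_1}$ of thin
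subgroups.
\end{defn}

\begin{disc}\label{disc:tree}
Given a tower $\mct$, order the disjoint union of the groups $A_\alpha$ by placing
$\pi_{\alpha\beta}(a)$ below $a$. The result is an $\omega_1$-tree whose cofinal
branches are the threads of $\mct$.
\end{disc}

\begin{lem}\label{lem:thin}
Let $\mct$ be a tower. Then every countable subgroup $B\subseteq\varprojlim\mct$
is thin. In particular, a tower with at most $\aleph_1$ threads is exhaustible.
\end{lem}

\begin{proof}
Two distinct threads differ at all sufficiently large coordinates. As $B$ is
countable, the projection $B\to A_\alpha$ is therefore injective for some
$\alpha$. Choose $\beta$ such that $\pi_{\alpha\beta}$ is not injective. Since the
composition $B\to A_\beta\to A_\alpha$ is injective, its first factor is not
surjective. For the last statement, write $\varprojlim\mct$ as the union of an
increasing $\omega_1$-chain of countable subgroups.
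\end{proof}

\begin{prop}\label{prop:tower}
Let $G$ be a non-discrete reflexive Lindel\"of $P$-group. Then there is a tower
$\mct$ that is not exhaustible, together with a surjective homomorphism
$\rho\colon G\to\varprojlim\mct$.
\end{prop}

\begin{proof}
A countable intersection of open subgroups of $G$ is open, hence non-zero, so it
has a proper open subgroup by Fact~\ref{fact:P}\eqref{Pa}. Thus, there is a
strictly decreasing chain $(V_\alpha)_{\alpha<\omega_1}$ of open subgroups. By
Lemma~\ref{lem:lind}\eqref{La}, the groups $A_\alpha=G/V_\alpha$ form a tower
$\mct$. Let $\rho$ be the natural map. A thread is a decreasing $\omega_1$-chain
of closed cosets in $G$, and such a chain has non-empty intersection because $G$
is Lindel\"of. Hence, $\rho$ is surjective.

Suppose that $\varprojlim\mct$ is the union of an increasing $\omega_1$-chain of
thin subgroups $B_\alpha$, and let $H_\alpha$ be the closure of
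$\rho^{-1}(B_\alpha)$. For each $\alpha$ there is an index $\gamma$ such that the
subgroup $\rho^{-1}(B_\alpha)+V_\gamma$ is proper. This subgroup is open, hence
closed, so it contains $H_\alpha$. Thus, $G$ is the union of the increasing chain
of proper closed subgroups $H_\alpha$, contradicting Theorem~\ref{thm2}.
\end{proof}

\begin{para}[Proof of Theorem~\ref{thm1}\eqref{thm1c}]\label{pf:1c}
The tower from Proposition~\ref{prop:tower} has at least $\aleph_2$ threads by
Lemma~\ref{lem:thin}. Therefore, we have $|G|\geq\aleph_2$, and the tree from
Remark~\ref{disc:tree} is a Kurepa tree.
\qed
\end{para}

\section{Adding a Reflexive Lindel\"of $P$-Group}\label{sec4}

In this section we assume CH and prove Theorem~\ref{thm1}\eqref{thm1a}. Our poset
is a linear version of Stewart's forcing for adding a Kurepa tree;
see~\cite{jech}. Proposition~\ref{prop:lind} is the analogue of the fact that the
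generic Kurepa tree has no Aronszajn subtree; see Todor\v{c}evi\'c~\cite{tod}.

\begin{defn}\label{defn:P}
A condition $p\in\bbp$ consists of an ordinal $\alpha_p<\omega_1$, a countable set
$S_p\subseteq\omega_2$, and elements $b^p_\xi\in(\bbz/2)^{\alpha_p}$ for
$\xi\in S_p$. Let $A_p$ be the countable subgroup of $(\bbz/2)^{\alpha_p}$
generated by these elements. Write $q\leq p$ provided that
\begin{enumerate}[\rm(1)]
\item $\alpha_q\geq\alpha_p$ and $S_q\supseteq S_p$;
\item $b^q_\xi\res\alpha_p=b^p_\xi$ for all $\xi\in S_p$; and
\item $b^q_\xi\res\alpha_p\in A_p$ for all $\xi\in S_q$.
\end{enumerate}
In this case, restriction to $\alpha_p$ maps $A_q$ onto $A_p$. Conditions $p$ and
$p'$ are \emph{twins} if $\alpha_p=\alpha_{p'}$, $A_p=A_{p'}$, and
$b^p_\xi=b^{p'}_\xi$ for all $\xi\in S_p\cap S_{p'}$.
\end{defn}

\begin{lem}\label{lem:P}
The poset $\bbp$ has the following properties.
\begin{enumerate}[\rm(a)]
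\item\label{Pp1}
The coordinatewise union of a decreasing sequence $(p_n)_{n<\omega}$ is a lower
bound for the sequence.
\item\label{Pp2}
Given $p\in\bbp$, $\xi<\omega_2$, and $\gamma<\omega_1$, there is a condition
$q\leq p$ such that $\xi\in S_q$, $\alpha_q>\gamma$, and some non-zero $a\in A_q$
satisfies $a\res\gamma=0$.
\item\label{Pp3}
Let $p$ and $p'$ be twins, and let $q\leq p$ satisfy
$S_q\cap S_{p'}=S_p\cap S_{p'}$. For each $\eta\in S_{p'}\smallsetminus S_p$ there
is an element $a_\eta\in A_q$ with $a_\eta\res\alpha_p=b^{p'}_\eta$. For any
choice of such elements, there is a condition $r\leq q,p'$ with
$\alpha_r=\alpha_q$ and $b^r_\eta=a_\eta$ for all
$\eta\in S_{p'}\smallsetminus S_p$.
\item\label{Pp4}
Given conditions $p_\xi$ for $\xi<\omega_2$, there are a set $I\subseteq\omega_2$
of size $\aleph_2$ and a set $R$ such that, for all distinct $\xi,\eta\in I$, the
conditions $p_\xi$ and $p_\eta$ are twins with $S_{p_\xi}\cap S_{p_\eta}=R$.
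\end{enumerate}
In particular, $\bbp$ preserves cardinals and CH.
\end{lem}

\begin{proof}
\eqref{Pp1} The union $q$ has $\alpha_q=\sup_n\alpha_{p_n}$ and
$S_q=\bigcup_nS_{p_n}$. Given $n$ and $\xi\in S_q$, choose $m\geq n$ with
$\xi\in S_{p_m}$. Then
$b^q_\xi\res\alpha_{p_n}=b^{p_m}_\xi\res\alpha_{p_n}\in A_{p_n}$, so $q\leq p_n$.

\eqref{Pp2} We may assume that $\gamma\geq\alpha_p$. Set $\alpha_q=\gamma+1$,
extend each $b^p_\eta$ by zeros, and set $b^q_\xi=0$ if $\xi\notin S_p$. Then add
one more index, and assign to it the characteristic function of $\{\gamma\}$.

\eqref{Pp3} The elements $a_\eta$ exist because $A_q$ maps onto $A_p=A_{p'}$. The
indices in $S_{p'}\smallsetminus S_p$ are not in $S_q$, so we obtain a condition
$r$ by adjoining them to $q$ with the values $a_\eta$. Since $A_r=A_q$, we have
$r\leq q$, and $A_r$ maps onto $A_{p'}$. Finally, one has
$b^r_\eta\res\alpha_p=b^{p'}_\eta$ for all $\eta\in S_{p'}$. For $\eta\notin S_p$
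this holds by the choice of $a_\eta$, and for $\eta\in S_p$ it holds because $p$
and $p'$ are twins. Thus, $r\leq p'$.

\eqref{Pp4} Apply Fact~\ref{fact:forcing}\eqref{Fa} to the sets $S_{p_\xi}$. By
CH, there are only $\aleph_1$ possibilities for the triple
$(\alpha_p,A_p,(b^p_\eta)_{\eta\in R})$, so we can shrink $I$ to make it constant.

Twins are compatible by the case $q=p$ of part~\eqref{Pp3}. Hence,
part~\eqref{Pp4} gives the $\aleph_2$-chain condition, and the last statement
follows from part~\eqref{Pp1} and Fact~\ref{fact:forcing}\eqref{Fb}.
\end{proof}

\begin{defn}\label{defn:G}
Let $\Gamma\subseteq\bbp$ be a generic filter. For $\xi<\omega_2$, let $b_\xi$ be
the union of the functions $b^p_\xi$ with $p\in\Gamma$ and $\xi\in S_p$.
Lemma~\ref{lem:P}\eqref{Pp2} shows that $b_\xi\in(\bbz/2)^{\omega_1}$. For each
finite set $s\subseteq\omega_2$, write $b_s=\sum_{\xi\in s}b_\xi$. Set
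\[
G=\{b_s\mid s\subseteq\omega_2\text{ is finite}\}
\qquad\text{and}\qquad
U_\gamma=\{g\in G\mid g\res\gamma=0\}.
\]
Give $G$ the group topology in which $(U_\gamma)_{\gamma<\omega_1}$ is a
neighborhood base at $0$. We use the same symbols for the canonical names of these
objects. Since any two members of $\Gamma$ have a common extension, we have
\begin{equation}\label{eq:level}
\{g\res\alpha_p\mid g\in G\}=A_p\qquad\text{for all $p\in\Gamma$.}
\end{equation}
\end{defn}

\begin{prop}\label{prop:lind}
In the extension by $\bbp$, the group $G$ is a non-discrete Lindel\"of $P$-group
of weight $\aleph_1$.
\end{prop}

\begin{proof}
The subgroups $U_\gamma$ form a decreasing $\omega_1$-chain with intersection $0$,
so $G$ is a Hausdorff $P$-group. Each $U_\gamma$ is non-zero by
Lemma~\ref{lem:P}\eqref{Pp2}, and it has countable index by~\eqref{eq:level}.
Thus, $G$ is non-discrete and has weight $\aleph_1$.

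Suppose that $p$ forces $\dot{\mathcal C}$ to be an open cover of $G$. For each
$q\leq p$ and each finite $s\subseteq\omega_2$, there is a condition $r\leq q$
such that
\begin{equation}\label{eq:cover}
r\Vdash\text{``$b_s+U_{\alpha_r}$ is contained in a member of $\dot{\mathcal C}$''.}
\end{equation}
Indeed, first extend $q$ to decide an ordinal $\gamma$ for which $b_s+U_\gamma$
lies in a member of the cover, and then arrange that $\alpha_r\geq\gamma$. By
bookkeeping, we obtain a decreasing sequence $(p_n)_{n<\omega}$ below $p$ such
that, for every finite $s\subseteq\bigcup_nS_{p_n}$, some $r=p_n$
satisfies~\eqref{eq:cover}. Let $q$ be the union of this sequence. Then $q$ forces
each coset $b_s+U_{\alpha_q}$ with $s\subseteq S_q$ finite to lie in a member of
$\dot{\mathcal C}$. By~\eqref{eq:level}, it also forces these countably many
cosets to cover $G$. So $q$ forces $\dot{\mathcal C}$ to have a countable
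subcover. As $p$ and $\dot{\mathcal C}$ were arbitrary, $G$ is Lindel\"of.
\end{proof}

\begin{prop}\label{prop:refl}
In the extension by $\bbp$, the group $G$ is reflexive.
\end{prop}

\begin{proof}
Suppose not. By Theorem~\ref{thm2} and Proposition~\ref{prop:lind}, some condition
$p$ forces $G$ to be the union of an increasing chain
$(\dot H_\beta)_{\beta<\omega_1}$ of proper closed subgroups. For each
$\xi<\omega_2$, choose $p_\xi\leq p$ and $\beta_\xi<\omega_1$ such that
$\xi\in S_{p_\xi}$ and $p_\xi\Vdash b_\xi\in\dot H_{\beta_\xi}$. Let $I$ and $R$
be as in Lemma~\ref{lem:P}\eqref{Pp4}, and let $\alpha$ be the common value of
$\alpha_{p_\xi}$ for $\xi\in I$. After shrinking $I$, we may assume that
$I\cap R=\emptyset$ and that there are $\beta$ and $t$ such that $\beta_\xi=\beta$
and $b^{p_\xi}_\xi=t$ for all $\xi\in I$.

Fix $\zeta\in I$. We claim that
\begin{equation}\label{eq:open}
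p_\zeta\Vdash b_\zeta+U_\alpha\subseteq\dot H_\beta.
\end{equation}
Assume that this fails. Since $\dot H_\beta$ is forced to be closed, there are a
condition $q\leq p_\zeta$, a finite set $s$, and an ordinal $\gamma<\omega_1$ such
that $q$ forces
\[
b_s\res\alpha=t\qquad\text{and}\qquad(b_s+U_\gamma)\cap\dot H_\beta=\emptyset.
\]
We may assume that $s\subseteq S_q$ and $\gamma\leq\alpha_q$. The element
$a=\sum_{\eta\in s}b^q_\eta\in A_q$ then satisfies $a\res\alpha=t$.

The sets $S_{p_\xi}\smallsetminus R$ with $\xi\in I$ are pairwise disjoint, and
$S_q$ is countable. Hence, there is an index $\xi\in I\smallsetminus\{\zeta\}$
with $S_q\cap S_{p_\xi}=R$. Note that
$\xi\in S_{p_\xi}\smallsetminus S_{p_\zeta}$ and $a\res\alpha=b^{p_\xi}_\xi$.
Applying Lemma~\ref{lem:P}\eqref{Pp3} to the twins $p_\zeta$ and $p_\xi$, we find
a condition $r\leq q,p_\xi$ with $b^r_\xi=a$. This condition forces
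$b_\xi\res\alpha_q=b_s\res\alpha_q$ and $b_\xi\in\dot H_\beta$. Thus, it forces
$b_\xi\in(b_s+U_\gamma)\cap\dot H_\beta$, contrary to the choice of $q$. This
proves~\eqref{eq:open}.

It follows that $p_\zeta$ forces the subgroup $\dot H_\beta$ to be open,
contradicting Lemma~\ref{lem:lind}\eqref{Lc}.
\end{proof}

\begin{para}[Proof of Theorem~\ref{thm1}\eqref{thm1a}]\label{pf:1a}
Use Lemma~\ref{lem:P} with Propositions~\ref{prop:lind} and~\ref{prop:refl}. We
have $|G|\leq\aleph_2$ by construction, and equality holds by
Theorem~\ref{thm1}\eqref{thm1c}.
\qed
\end{para}

\section{Making Every Tower Exhaustible}\label{sec5}

This section completes the proof of Theorem~\ref{thm1}; see~\ref{pf:1b}. Passing
to isomorphic copies, we assume here that the groups $A_\alpha$ in each tower have
underlying sets contained in $\omega$. Thus, threads are elements of
$\omega^{\omega_1}$, and a tower is coded by a subset of $\omega_1$.

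\begin{defn}\label{defn:Q}
A \emph{block} is a pair $(\gamma,S)$ where $\gamma<\omega_1$ and $S$ is a
countable subset of $\omega^{\gamma+1}$. Given a tower $\mct$, call
$t\in\omega^{\gamma+1}$ a \emph{partial thread} if $t(\gamma)\in A_\gamma$ and
$t(\alpha)=\pi_{\alpha\gamma}(t(\gamma))$ for all $\alpha\leq\gamma$. Let
$N_\mct(\gamma,S)$ be the subgroup of $A_\gamma$ generated by the elements
$t(\gamma)$ where $t\in S$ is a partial thread.

A condition in $\bbq$ is a triple $(\sigma,X,\mcf)$ where $\sigma$ is a sequence
of blocks indexed by a countable ordinal, $X$ is a countable subset of
$\omega^{\omega_1}$, and $\mcf$ is a countable set of towers. We call $\sigma$ the
\emph{stem}. Write $(\sigma',X',\mcf')\leq(\sigma,X,\mcf)$ provided that $\sigma$
is an initial segment of $\sigma'$, one has $X\subseteq X'$ and
$\mcf\subseteq\mcf'$, and every term $(\gamma,S)$ of $\sigma'$ beyond $\sigma$
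satisfies the following:
\begin{enumerate}[\rm(1)]
\item\label{Q1} $x\res(\gamma+1)\in S$ for all $x\in X$; and
\item\label{Q2} $N_\mct(\gamma,S)$ is a proper subgroup of the $\gamma$th group of
$\mct$ for all $\mct\in\mcf$.
\end{enumerate}
\end{defn}

\begin{disc}\label{disc:Q}
The coordinatewise union of a decreasing $\omega$-sequence in $\bbq$ is a lower
bound for it, so $\bbq$ is countably closed. Also, conditions $(\sigma,X,\mcf)$
and $(\sigma,X',\mcf')$ with the same stem have the common extension
$(\sigma,X\cup X',\mcf\cup\mcf')$. Under CH, there are only $\aleph_1$ stems.
\end{disc}

\begin{lem}\label{lem:Q}
Forcing with $\bbq$ adds a sequence of blocks $(\gamma_i,S_i)_{i<\omega_1}$ with
the following properties for each tower $\mct$ in the ground model.
\begin{enumerate}[\rm(a)]
\item\label{Qa}
One has $N_\mct(\gamma_i,S_i)\neq A_{\gamma_i}$ for all sufficiently large $i$.
\item\label{Qb}
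For each thread $x$ of $\mct$ in the ground model, one has
$x(\gamma_i)\in N_\mct(\gamma_i,S_i)$ for all sufficiently large $i$.
\end{enumerate}
\end{lem}

\begin{proof}
We first show that the stem of any condition $(\sigma,X,\mcf)$ can be lengthened.
As $X$ and $\mcf$ are countable, there is an ordinal $\gamma<\omega_1$ so large
that the following hold for every $\mct\in\mcf$. First, the subgroup generated by
$X\cap\varprojlim\mct$ does not map onto $A_\gamma$; this uses
Lemma~\ref{lem:thin}. Second, if $x\in X$ is not a thread of $\mct$, then
$x\res(\gamma+1)$ is not a partial thread. Set $S=\{x\res(\gamma+1)\mid x\in X\}$.
The block $(\gamma,S)$ satisfies conditions~\eqref{Q1} and~\eqref{Q2} of
Definition~\ref{defn:Q}, so we can append it to $\sigma$ any countable number of
times.

Hence, the stems in a generic filter have a union $(\gamma_i,S_i)_{i<\omega_1}$ of
length $\omega_1$. Given $\mct$ and $x$ in the ground model, the conditions
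$(\sigma,X,\mcf)$ with $\mct\in\mcf$ and $x\in X$ are dense, so the filter
contains one. The conclusions of~\eqref{Qa} and~\eqref{Qb} hold for all $i$ beyond
its stem.
\end{proof}

\begin{defn}
For $\nu\leq\omega_2$, let $\bbs_\nu$ be the countable support iteration of length
$\nu$ in which the poset used at stage $\mu$ is $\bbq$, as defined in the
extension by $\bbs_\mu$. We regard conditions as functions with countable domains
contained in $\nu$.
\end{defn}

The next lemma is an instance of Baumgartner's chain condition argument for such
iterations~\cite{baumgartner}.

\begin{lem}\label{lem:cc}
Assume CH. Then $\bbs_{\omega_2}$ is countably closed and satisfies the
$\aleph_2$-chain condition.
\end{lem}

\begin{proof}
Each $\bbs_\nu$ is countably closed by Remark~\ref{disc:Q} and
Fact~\ref{fact:forcing}\eqref{Fd}. In particular, every stem in an intermediate
extension belongs to the ground model. Call a condition $p$ \emph{determined} if
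for each $\nu\in\dom(p)$ there is a stem $\sigma^p_\nu$ in the ground model such
that $p\res\nu$ forces $p(\nu)$ to have stem $\sigma^p_\nu$.

The determined conditions are dense. Indeed, given $p_0$, countable closure yields
a decreasing sequence $(p_n)_{n<\omega}$ such that $p_{n+1}\res\nu$ decides the
stem of $p_n(\nu)$ for every $\nu\in\dom(p_n)$. For $\nu\in\bigcup_n\dom(p_n)$,
let $q(\nu)$ name the coordinatewise union of the conditions $p_n(\nu)$. By
induction on $\nu$, we have $q\res\nu\leq p_n\res\nu$ for all $n$. Thus, $q\res\nu$
forces the stem of $q(\nu)$ to be the union of the stems already decided, and $q$
is a determined condition below $p_0$.

Now consider $\aleph_2$ determined conditions. By
Fact~\ref{fact:forcing}\eqref{Fa} and CH, two of them, say $p$ and $p'$, satisfy
$\sigma^p_\nu=\sigma^{p'}_\nu$ for all $\nu\in\dom(p)\cap\dom(p')$. For such
$\nu$, let $r(\nu)$ name the common extension of $p(\nu)$ and $p'(\nu)$ from
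Remark~\ref{disc:Q}. On the rest of $\dom(p)\cup\dom(p')$, let $r$ agree with $p$
or $p'$. Induction on $\nu$ shows that $r\res\nu$ is a condition below $p\res\nu$
and $p'\res\nu$, so $p$ and $p'$ are compatible.
\end{proof}

\begin{para}[Proof of Theorem~\ref{thm1}\eqref{thm1b}]\label{pf:1b}
Force with $\bbs_{\omega_2}$, and let $M_\nu$ denote the model obtained after
$\nu$ stages. Cardinals and CH are preserved by Lemma~\ref{lem:cc} and
Fact~\ref{fact:forcing}\eqref{Fb}. In light of Proposition~\ref{prop:tower}, it is
enough to show that every tower $\mct$ in $M_{\omega_2}$ is exhaustible there.

By the chain condition, a subset of $\omega_1$ coding $\mct$ has a name involving
at most $\aleph_1$ conditions. Their domains are bounded in $\omega_2$, so
$\mct\in M_\nu$ for some $\nu<\omega_2$. Remark~\ref{disc:tree} and
Fact~\ref{fact:forcing}\eqref{Fc}--\eqref{Fd} show that every thread of $\mct$ in
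$M_{\omega_2}$ already lies in $M_\nu$.

Let $(\gamma_i,S_i)_{i<\omega_1}$ be the sequence of blocks added over $M_\nu$ at
stage $\nu$. Working in $M_{\omega_2}$, for each $j<\omega_1$ set
\[
B_j=\{x\in\varprojlim\mct\mid
x(\gamma_i)\in N_\mct(\gamma_i,S_i)\text{ for all $i\geq j$}\}.
\]
These sets form an increasing chain of subgroups. Each one is thin by
Lemma~\ref{lem:Q}\eqref{Qa}, and their union is $\varprojlim\mct$ by
Lemma~\ref{lem:Q}\eqref{Qb}. Thus, $\mct$ is exhaustible.

The independence statement in Theorem~\ref{thm1} follows from
parts~\eqref{thm1a} and~\eqref{thm1b}, since CH is consistent relative to ZFC.
\qed
\end{para}

\begin{disc}
We have not determined whether a non-discrete reflexive Lindel\"of $P$-group exists
in the constructible universe, or whether one can exist when CH fails.
\end{disc}

\section{$P$-Modifications of Products}\label{sec6}

We finish by proving Theorem~\ref{thm3}. Nothing beyond ZFC is assumed in this
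section.

\begin{defn}\label{defn:HG}
Let $\kappa$ be a regular uncountable cardinal. Set $E_\kappa=(\bbz/2)^\kappa$ and
$G_\kappa=\bigoplus_{m<\omega}E_\kappa$. For $\alpha<\kappa$, set
\[
W_\alpha=\{h\in E_\kappa\mid h\res\alpha=0\}
\qquad\text{and}\qquad
U_\alpha=\textstyle\bigoplus_{m<\omega}W_\alpha\subseteq G_\kappa.
\]
Taking these chains as neighborhood bases at $0$ makes $E_\kappa$ and $G_\kappa$
into $P_\kappa$-groups.
\end{defn}

The group $E_{\omega_1}$ is the $P$-modification of a product of discrete groups,
so its reflexivity is a case of the main theorem of~\cite{grt1}.

\begin{prop}\label{prop:HG}
The groups $E_\kappa$ and $G_\kappa$ are reflexive for every regular uncountable
cardinal $\kappa$.
\end{prop}

\begin{proof}
We use Lemma~\ref{lem:crit}. Suppose that $K\subseteq\pd{E_\kappa}$ is compact and
that $K^\perp$ contains no $W_\alpha$. Every continuous character vanishes on some
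$W_\alpha$. Hence, we can recursively choose a continuous strictly increasing
sequence $(\gamma_i)_{i<\kappa}$ in $\kappa$ and characters $\chi_i\in K$ such that
\[
\chi_i(W_{\gamma_i})\neq0=\chi_i(W_{\gamma_{i+1}}).
\]
Thus, $\chi_i(h)\in\bbz/2$ depends only on $h\res\gamma_{i+1}$, and there is an
element $e_i\in E_\kappa$ supported in the interval $[\gamma_i,\gamma_{i+1})$ with
$\chi_i(e_i)\neq0$.

By compactness, some $\psi\in K$ lies in the closure of $\{\chi_i\mid i\geq j\}$
for every $j<\kappa$. Fix $j$ with $\psi(W_{\gamma_j})=0$. We define
$h\in W_{\gamma_j}$ one interval at a time. Given $h\res\gamma_i$ with $i\geq j$,
let $h$ agree on $[\gamma_i,\gamma_{i+1})$ with either $0$ or $e_i$, whichever
makes $\chi_i(h)\neq0$. Then $\chi_i(h)$ is the non-zero element of $\bbz/2$ for
all $i\geq j$. It follows that $\psi(h)\neq0$, a contradiction. So $E_\kappa$ is
reflexive.

Next, let $K\subseteq\pd{G_\kappa}$ be compact. Its restriction to the $m$th
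summand is a compact subset of $\pd{E_\kappa}$, so it vanishes on $W_{\alpha_m}$
for some $\alpha_m<\kappa$. With $\alpha=\sup_m\alpha_m<\kappa$, we have
$U_\alpha\subseteq K^\perp$. Thus, $G_\kappa$ is reflexive.
\end{proof}

\begin{para}[Proof of Theorem~\ref{thm3}]\label{pf:3}
Fix a non-principal ultrafilter $\mcu$ on $\omega$, and let $\kappa$ be the
cofinality of the linearly ordered set $\omega^\omega/\mcu$. Every countable
subset of this ultrapower has a strict upper bound, so the regular cardinal
$\kappa$ is uncountable. Choose functions $f_\alpha\colon\omega\to\omega$ for
$\alpha<\kappa$ whose classes are increasing and cofinal.

Set $G=G_\kappa$ and $\Pi=G^\omega$. The $P$-group $G$ is reflexive by
Proposition~\ref{prop:HG}. Kaplan~\cite{kaplan} proves that every product of
reflexive groups is reflexive, so $\Pi$ is reflexive.

Each subgroup $U_\alpha^\omega$ is a $G_\delta$-set in $\Pi$. Since $\kappa$ has
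uncountable cofinality, every $G_\delta$-set containing $0$ contains one of these
subgroups. Hence, they form a neighborhood base at $0$ in $P\Pi$. In particular,
$P\Pi$ is a $P_\kappa$-group, and its topology is the box topology.

An element of $\Pi$ is a function $x\colon\omega\times\omega\times\kappa\to\bbz/2$
for which there is a function $s_x\colon\omega\to\omega$ such that
$x(n,m,\alpha)=0$ whenever $m>s_x(n)$. For each $\alpha<\kappa$, define a
homomorphism $\chi_\alpha\colon\Pi\to\bbz/2$ by
\[
\chi_\alpha(x)=\lim_{n\to\mcu}x(n,f_\alpha(n),\alpha).
\]
It vanishes on $U_{\alpha+1}^\omega$, so it is continuous on $P\Pi$. It does not
vanish on $U_\alpha^\omega$, as this subgroup contains the characteristic function
of $\{(n,f_\alpha(n),\alpha)\mid n<\omega\}$. Therefore,
$\bigcap_{\alpha<\kappa}\Ker(\chi_\alpha)$ is not open in $P\Pi$.

Finally, let $x\in\Pi$. For all sufficiently large $\alpha$, the set
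$\{n\mid f_\alpha(n)>s_x(n)\}$ belongs to $\mcu$, and so $\chi_\alpha(x)=0$.
Lemma~\ref{lem:null} shows that $P\Pi$ is not reflexive.
\qed
\end{para}

\end{document}
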